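\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Localization and Transport in the Prime Schr\"odinger Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional tight-binding model with impurities of
intensity $\lambda\ne0$ along the prime numbers. For all energies $E$ in the
band, outside a set of Hausdorff dimension zero, the growth rate of the
transfer matrices per prime is shown to be
$\frac12\ln(1+\lambda^2/(4-E^2))$, as a limit in logarithmic density. For
every intensity all spectral measures are zero-dimensional, and the spectrum
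is pure point for almost every value of the coupling at the prime~2. On the
half-line it is pure point for almost every boundary condition, which solves
a problem of Damanik, S\"ut\H{o} and Tcheremchantsev. These results are
unconditional. The known lower bound on transport is also improved; under
the Riemann hypothesis the time-averaged second moment is at least
$t^{1/3-o(1)}$.
\end{abstract}

The prime numbers are often said to behave like a random set, although few
statements of this kind can be proved. Wave propagation offers a physical
test of the idea, since in one dimension random scatterers localize waves
however weak they are. One may ask whether scatterers placed at the primes do
the same. The question has been examined numerically more than
once~\cite{OP,DN}.

The natural setting is that of discrete Schr\"odinger operators on $l^2(\Z)$,
\[
(Hu)_n=u_{n+1}+u_{n-1}+\lambda V_nu_n ,
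\]
with a nonrandom potential $V$ taking finitely many values and an intensity
$\lambda\neq0$. By a theorem of Remling~\cite{Rem}, there is no absolutely
continuous spectrum unless $V$ is eventually periodic in one direction. This
leaves room for point spectrum and for singular continuous spectrum of any
dimension. Among arithmetic potentials, the M\"obius function was treated by
Bourgain~\cite{B}, who obtained growth of solutions at almost every energy.

Much more is known for sparse potentials. With bumps of fixed height, gaps
that grow geometrically at a high enough rate, or faster, produce singular
continuous spectrum, which can have fractional dimension~\cite{KLS,Z}. The
proofs need each gap to be long compared with what precedes it. The gaps
between primes are only logarithmic on average, and their distribution is not
known.

The prime Schr\"odinger operator of de Oliveira and Pellegrino~\cite{OP} has
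$V_n=1$ when $|n|+1$ is prime and $V_n=0$ otherwise. From computations on
about $10^4$ sites they reported mobility edges, a transition towards
localization as $\lambda$ increases, and a surviving delocalized band
$[-b(\lambda),0]$ with $b(\lambda)\sim\lambda^{-1}$. Damanik, S\"ut\H{o} and
Tcheremchantsev~\cite[Section~4]{DST} then noticed that the transfer matrices
grow at most linearly at $E=0$, and deduced that the $q$-th moment grows in
time with exponent at least $(q-5)/2$. They also expected a square summable
solution at almost every energy, and hence pure point spectrum on the
half-line for almost every boundary condition. They left this as an open
problem, and we know of no later solution.

The aim of this Letter is to solve that problem in a stronger form, and to
determine what remains of the reported delocalization. In place of a boundary
condition we use the family
\[
H^{(s)}=H+s\,(P_1+P_{-1}),\qquad s\in\R,
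\]
where $P_n$ projects on the site $n$. Only the coupling at the prime $2$ is
changed, and $s=0$ is the operator of~\cite{OP}.

We find the same picture at all intensities. There are rapidly decaying
solutions at all energies outside a set of Hausdorff dimension zero, so that
no band of extended states exists. Transport nevertheless takes place,
through a window just below $E=0$ (for $\lambda>0$) that shrinks with time.
The main new point is that an upper bound sieve already forces enough variety
among consecutive gaps to randomize the scattering phases.

As in~\cite{OP}, two kinds of quantities are considered. The \emph{dynamical}
ones are the return probability of a state $\psi$ and the moments of
$u(t)=e^{-itH^{(s)}}\delta_0$,
\[
C_\psi(t)=\frac1t\int_0^t|\langle\psi,e^{-it'H^{(s)}}\psi\rangle|^2dt',
\qquad
\bar d_q(t)=\frac2t\int_0^\infty e^{-2t'/t}\sum_n|n|^q|u_n(t')|^2dt'.
\]
A decay $C_\psi(t)\sim t^{-D_2}$ with $D_2>0$ is the usual sign of
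delocalized states. The \emph{geometrical} quantities come from the transfer
matrices of $Hu=Eu$,
\[
T_{a,b}=B_b\cdots B_{a+1},\qquad
B_n=\begin{pmatrix}E-\lambda V_n&-1\\1&0\end{pmatrix},\qquad
F_{a,b}(E)=\ln\|T_{a,b}\|\ge0 .
\]
Thus $T_{a,b}$ maps $(u_{a+1},u_a)$ to $(u_{b+1},u_b)$. We write
$F_n=F_{0,n}$. The Lyapunov exponent $\lim F_n/n$ vanishes on all of
$(-2,2)$, simply because the primes have density zero, so it cannot detect
localization. The right normalization is the number $\pi(n)\sim n/\ln n$ of
primes up to $n$. Put
\[
\Gamma(E)=\frac12\ln\Big(1+\frac{\lambda^2}{4-E^2}\Big)\quad(|E|<2),\qquad
\gamma_0(E)=\operatorname{arccosh}\frac{|E|}2\quad(|E|>2).
\]
Here $e^{-2\Gamma}$ is the transmission probability of one impurity, so
$\Gamma$ is the rate one expects from dilute random impurities;
compare~\cite{SB}. Recall that a set $S$ of positive integers has logarithmic
density zero if $\sum_{n\in S,\,n\le x}1/n=o(\ln x)$.

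\begin{theorem}\label{growth}
For each $\lambda\ne0$ there is a Borel set $\Ex\subset\R$ of Hausdorff
dimension zero, containing $\pm2$, such that the following hold for
$E\notin\Ex$.

{\rm(a)} If $|E|<2$, then for each $\delta>0$ the set of $n$ with
$|F_n/\pi(n)-\Gamma(E)|>\delta$ has logarithmic density zero. Moreover
$F_n=n^{1-o(1)}$ as $n\to\infty$ through all integers.

{\rm(b)} If $|E|>2$, then $F_n/n\to\gamma_0(E)$.

{\rm(c)} The equation $Hu=Eu$ has a solution with
$\ln\|(u_{n+1},u_n)\|=-F_n+O(\ln^2n)$ as $n\to+\infty$.
\end{theorem}

The proof averages over the energy with respect to fractal measures. Fix a
compact interval $I\subset\R\setminus\{\pm2\}$ and $0<\alpha\le1$. For
$A\ge1$, call a probability measure $\sigma$ on $I$ \emph{$A$-regular} if
$\sigma(J)\le A|J|^\alpha$ for all intervals $J$. The constants $C,c>0$ may
change from line to line and may depend on $\lambda,I,\alpha$, but not on $A$
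or $\sigma$. Throughout, $N$ is a large integer and $L=\ln N$.

We first show that consecutive stretches of the potential seldom cancel each
other's growth. Gaining this by discarding energies is in the spirit
of~\cite{B,Kr}. Let $\Delta_{a,b}(E)$ be the distance from $E$ to the
eigenvalues of the restrictions of $H$ to the intervals $[a',b']$ with
$a'\in\{a+1,a+2\}$ and $b'\in\{b-1,b\}$. There are at most $4(b-a)$ such
eigenvalues. With a sufficiently large constant $C_0$, put
$\omega_{a,b}=C_0+\ln(1+1/\Delta_{a,b})$.

\begin{lemma}\label{glue}
For $E\in I$, $a<b$, $a\le m\le b$ and $e_1=(1,0)$,
\begin{equation}\label{add}
0\le F_{a,m}+F_{m,b}-F_{a,b}\le\omega_{a,b},\qquad
0\le F_{a,b}-\ln\|T_{a,b}e_1\|\le\omega_{a,b}.
\end{equation}
If $\sigma$ is $A$-regular and $0\le a_0<\dots<a_M\le N$, then
\begin{equation}\label{sum}
\int\Big(\Big|F_{a_0,a_M}-\sum_{i=1}^MF_{a_{i-1},a_i}\Big|
+\sum_{i=1}^M\omega_{a_{i-1},a_i}\Big)d\sigma\le CM\ln\frac{2AN}M .
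\end{equation}
\end{lemma}

\begin{proof}
Let $P[i,j]$ be the determinant of $E-H$ restricted to $[i,j]$, with
$P[i,i-1]=1$ and $P[i,i-2]=0$. Then
\[
T_{a,b}=\begin{pmatrix}P[a+1,b]&-P[a+2,b]\\P[a+1,b-1]&-P[a+2,b-1]\end{pmatrix}.
\]
Cramer's rule for the resolvent on $[a',b']$ gives
\begin{equation}\label{cramer}
|P[a',i-1]\,P[j+1,b']|\le|P[a',b']|/\Delta_{a,b},\qquad a'\le i\le j\le b'.
\end{equation}
The choice $i=j=a'=a+1$ bounds the second column of $T_{a,b}$ in terms of the
first, and proves the second part of~\eqref{add}.

For the first part we may assume $a+2\le m\le b-2$, since $B_n^{\pm1}$ is
bounded. Up to sign, an entry of $T_{a,m}$ times an entry of $T_{m,b}$ is
either a product covered by~\eqref{cramer} or equals
\[
P[a',m]P[m+1,b']=P[a',b']+P[a',m-1]P[m+2,b'].
\]
Hence $\|T_{a,m}\|\,\|T_{m,b}\|\le4(1+1/\Delta_{a,b})\|T_{a,b}\|$.

Next, $\sigma(\Delta_{a,b}<x)\le8A(b-a)x^\alpha$. Integrating this tail bound
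gives
\[
\int\omega_{a,b}\,d\sigma\le C\ln\big(2A(b-a)\big).
\]
By concavity, the sum of the $\omega$'s in~\eqref{sum} obeys the stated
bound. For the other term, merge the $M$ intervals in adjacent pairs, then
merge the results in pairs, and so on. Round $j\ge1$ has at most $2^{1-j}M$
mergers, and they produce disjoint intervals whose lengths $\ell$ add up to
at most $N$. Since $\ln\ell\le\ln(2^jN/M)+\ell M/(2^jN)$, by~\eqref{add} the
mean loss in that round is at most $C2^{-j}M\,(j+\ln(2AN/M))$. Now sum over
$j$.
\end{proof}

So each junction costs only $O(\ln L)$ when $A$ and $N/M$ are at most powers
of $L$. It is therefore enough to understand blocks with somewhat more than
$\ln L$ primes, and such blocks are within reach of the sieve. Set
\[
r=\lceil(\ln L)^2\rceil,\qquad G=\lceil r^2L\rceil .
\]
The next estimate is of a standard type; we prove it because $r$ grows with
$N$.

\begin{lemma}\label{sieve}
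For large $N$ and any integers $1\le h_1<\dots<h_r\le G$, at most
$4N(Cr^2/L)^r$ integers $n\in(\sqrt N,N]$ make all the $n+h_j$ prime.
\end{lemma}

\begin{proof}
The large sieve~\cite{Mo} states that a subset of $[1,N]$ omitting $\nu(p)<p$
residue classes modulo each prime $p$ has at most $(N+Q^2)/\Sigma$ elements,
where $\Sigma$ is the sum of $\prod_{p|m}\nu(p)/(p-\nu(p))$ over squarefree
$m\le Q$. Take $Q=\sqrt N$ and $y=N^{1/(8r)}$. For our set we may use
$\nu(p)=r$ if $G<p\le y$, and $\nu(p)=0$ otherwise.

Form a random squarefree $m$ by including each prime of $(G,y]$ independently
with probability $r/p$. The mean of $\ln m$ is at most
$r\sum_{p\le y}(\ln p)/p\le2r\ln y=\frac12\ln Q$. Hence $m\le Q$ with
probability at least $\frac12$, which says that
$\Sigma\prod_{G<p\le y}(1-r/p)\ge\frac12$. Finally, by Mertens' estimate,
\[
\prod_{G<p\le y}\Big(1-\frac rp\Big)\le\exp\Big(-r\sum_{G<p\le y}\frac1p\Big)
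\le\Big(\frac{C\ln G}{\ln y}\Big)^r\le\Big(\frac{Cr^2}L\Big)^r.\qedhere
\]
\end{proof}

We come to the central step.

\begin{lemma}\label{mean}
Let $I\subset(-2,2)$. As $N\to\infty$,
$\int(F_N/\pi(N)-\Gamma)\,d\sigma\to0$ uniformly over all
$L^{\alpha/2}$-regular measures $\sigma$.
\end{lemma}

\begin{proof}
Write $A=L^{\alpha/2}$ and $E=2\cos k$ with $0<k<\pi$. For a real solution
$u$ we use the Pr\"ufer variable $\zeta_n=u_{n+1}-e^{-ik}u_n$
(cf.~\cite{KLS}). Its modulus is comparable to $\|(u_{n+1},u_n)\|$, uniformly
on $I$, and
\[
\zeta_n=e^{ik}\zeta_{n-1}
-\frac{\lambda V_n}{\sin k}\operatorname{Im}(e^{ik}\zeta_{n-1}).
\]
So $\zeta$ merely rotates between impurities. In particular $F_{a,b}$ is at
most $C$ times one plus the number of impurities in $(a,b]$. At an impurity
$n$, with $v=\lambda/(2\sin k)$ and $\theta=k+\arg\zeta_{n-1}$,
\[
\frac{|\zeta_n|}{|\zeta_{n-1}|}=|1+iv|\,|1-\rho e^{-2i\theta}|,\qquad
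\rho=\frac{iv}{1+iv}.
\]
Notice that $\ln|1+iv|=\Gamma$ and that $\rho_0=\max_I|\rho|<1$.

Start from $\zeta_a=1$, which is the vector $e_1$, and cross $r$ impurities
with successive gaps $g_1,\dots,g_r$, the last impurity being at $b$. Then
\begin{equation}\label{block}
\ln\|T_{a,b}e_1\|=r\Gamma+\sum_{j=1}^rf_j+O(1),\qquad
f_j=\ln\big|1-\rho e^{-2i(\varphi_{j-1}+kg_j)}\big| .
\end{equation}
The $f_j$ are uniformly bounded, and the phase $\varphi_{j-1}$ depends only
on $E$ and $g_1,\dots,g_{j-1}$. These functions are defined for any sequence
of positive integers $g_j$. Fix $\eps>0$ and call step $j$ of a sequence
\emph{biased} if $|\int f_j\,d\sigma|>\eps$.

We claim that, whatever the earlier gaps are, few values of $g_j$ give a
biased step. The reason is an estimate of Strichartz type~\cite{St}: for
measurable $h$ with $|h|\le1$,
\begin{equation}\label{str}
\sum_{n=1}^R\Big|\int he^{-ink}d\sigma\Big|^2
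\le2\iint\mathcal K_{2R}(k-k')\,d\sigma\,d\sigma\le CAR^{1-\alpha}.
\end{equation}
Here $\mathcal K_{2R}(x)=\sum_{|n|<2R}(1-\frac{|n|}{2R})e^{inx}$ is the
Fej\'er kernel. The last inequality follows from
$0\le\mathcal K_{2R}(x)\le C\min(R,R^{-1}x^{-2})$ on $[-\pi,\pi]$, by
splitting the range of $|k-k'|$ dyadically. Now expand
\[
f_j=-\operatorname{Re}\sum_{m\ge1}\frac{\rho^m}m\,
e^{-2im\varphi_{j-1}}e^{-2imkg_j}.
\]
With $g_1,\dots,g_{j-1}$ fixed, \eqref{str} and Minkowski's inequality give
\[
\sum_{g_j=1}^G\Big|\int f_j\,d\sigma\Big|^2
\le CA\Big(\sum_{m\ge1}\frac{\rho_0^m}m(2mG)^{(1-\alpha)/2}\Big)^2
\le CAG^{1-\alpha}.
\]
For large $N$, therefore, at most
$C\eps^{-2}AG^{1-\alpha}\le GL^{-\alpha/3}$ values of $g_j\le G$ are biased.
Choosing first the positions of the biased steps and then the gaps in order,
we see that at most
\begin{equation}\label{count}
\big(2GL^{-\alpha\eps/3}\big)^r
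\end{equation}
sequences in $\{1,\dots,G\}^r$ have $\eps r$ or more biased steps.

Let $p_1<p_2<\cdots$ be the primes, put $a_i=p_{ir+1}-1$, and let $M$ be the
largest index with $a_M\le N$. Then $Mr=\pi(N)+O(r)$ and
$F_N=F_{a_0,a_M}+O(r)$. Among the $M$ blocks $(a_{i-1},a_i]$, at most
$N/G=O(M/r)$ are longer than $G$, and at most $\sqrt N$ have
$a_{i-1}+1\le\sqrt N$. By~\eqref{count} and Lemma~\ref{sieve}, the number of
the other blocks with $\eps r$ or more biased steps is at most
\[
4N\big(Cr^4L^{-\alpha\eps/3}\big)^r\le4Ne^{-r}=o(M).
\]
Thus $|\sum_j\int f_j\,d\sigma|\le C\eps r$ for all but $o(M)$ blocks, and
the same sum is $O(r)$ for every block. From \eqref{add}, \eqref{sum}
and~\eqref{block},
\[
\Big|\int(F_N-\pi(N)\Gamma)\,d\sigma\Big|\le C\eps Mr+o(Mr)+CM\ln L+Cr .
\]
Since $\ln L=o(r)$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
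Let $\Ex_0$ consist of $\pm2$ and of the energies with
$\Delta_{0,n}(E)<e^{-\ln^2n}$ for infinitely many $n$. It has dimension zero,
because $\sum_nne^{-\beta\ln^2n}<\infty$ for all $\beta>0$. For
$E\notin\Ex_0$ and large $n$, \eqref{add} gives
\begin{equation}\label{mono}
F_n\ge F_m-2\ln^2n\qquad(0\le m\le n).
\end{equation}
Let $\Ex_1$ be the Borel set of $E\notin\Ex_0$ at which (a) or (b) fails, and
let $\Ex=\Ex_0\cup\Ex_1$. If $\Ex_1$ had positive dimension, Frostman's
lemma~\cite[Theorem~8.8]{Ma} would provide $I$, $\alpha$, $A_0$ and an
$A_0$-regular measure $\sigma$ carried by $\Ex_1$. So it suffices to prove
(a) and (b) almost everywhere for each $A_0$-regular $\sigma$. We use the
following remark: if $\sigma(B)\ge A_0/A$, then $\sigma$ conditioned on $B$
is $A$-regular.

Let $I\subset(-2,2)$ and $B_\pm=\{\pm(F_N/\pi(N)-\Gamma)>\delta\}$. For large
$N$, Lemma~\ref{mean} shows that neither set carries an
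$L^{\alpha/2}$-regular measure. By the remark,
\begin{equation}\label{dev}
\sigma\big(|F_N/\pi(N)-\Gamma|>\delta\big)\le2A_0(\ln N)^{-\alpha/2}.
\end{equation}
Hence, for $\sigma$-a.e.\ $E$, the sum of $1/(N\ln N)$ over the $N$ with
$|F_N/\pi(N)-\Gamma|>\delta$ is finite. By Kronecker's lemma these $N$ have
logarithmic density zero. Taking $\delta=1,\frac12,\frac13,\dots$ proves the
first part of (a).

The bound~\eqref{dev} is also summable along
$N_j=\lfloor\exp(j^{4/\alpha})\rfloor$, so that
$F_{N_j}/\pi(N_j)\to\Gamma>0$ almost everywhere. As
$\ln N_{j+1}/\ln N_j\to1$, \eqref{mono} yields $F_n\ge n^{1-o(1)}$ for all
$n$. Together with $F_n\le Cn$, this completes (a).

Now let $I$ lie outside $[-2,2]$, and cut $[0,N]$ at every impurity. A piece
of length $g$ has $F=g\gamma_0+O(1)$. By~\eqref{sum}, the mean of
$|F_N/N-\gamma_0|$ under any $L^2$-regular measure is $O(\ln L/L)$. The
remark gives $\sigma(|F_N/N-\gamma_0|>\delta)\le A_0L^{-2}$ for large $N$.
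This is summable along $N_j=\lfloor\exp(j^{2/3})\rfloor$. Since
$N_{j+1}/N_j\to1$ and $|F_{n+1}-F_n|\le C$, (b) follows.

For (c) we follow the argument of~\cite[Section~8]{LS}. Let $E\notin\Ex$, and
let $x_n$ be a real unit vector with $\|T_{0,n}x_n\|=e^{-F_n}$. Then
\[
e^{F_n}|\sin\angle(x_n,x_{n+1})|\le\|T_{0,n}x_{n+1}\|\le Ce^{-F_n}.
\]
With suitable signs, $x_n$ therefore converges to a unit vector $x$, and
$\|x-x_n\|\le C\sum_{m\ge n}e^{-2F_m}$. Use~\eqref{mono} for $m\le n^3$, and
use $F_m\ge m^{2/3}$ and $F_n\le Cn$ for $m>n^3$. This bounds the sum by
$e^{-2F_n+C\ln^2n}$. Consequently
$e^{-F_n}\le\|T_{0,n}x\|\le e^{-F_n+C\ln^2n}$ for large $n$.
\end{proof}

In particular there is a solution in $l^2$ at $+\infty$ for almost every
energy. This is the statement expected in~\cite{DST}, whose potential differs
from ours by a translation and an additive constant. By spectral
averaging~\cite{SW} it gives pure point spectrum on the half-line for almost
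every boundary condition. On the whole line the consequences are as follows.

\begin{theorem}\label{spec}
Let $\lambda\ne0$.

{\rm(a)} For every $s$, including $s=0$, the continuous part of each spectral
measure of $H^{(s)}$ is carried by $\Ex$. Hence each spectral measure is
carried by a set of Hausdorff dimension zero, and no state $\psi\ne0$
satisfies $C_\psi(t)=O(t^{-D})$ with $D>0$.

{\rm(b)} For Lebesgue almost every $s$, the operator $H^{(s)}$ has pure point
spectrum and no eigenvalue in $\Ex$. Each eigenfunction decays in both
directions as in Theorem~\ref{growth}{\rm(c)}; in particular
$|u_n|\le\exp(-|n|^{1-o(1)})$.
\end{theorem}

\begin{proof}
For spectrally almost every $E$, the equation $H^{(s)}u=Eu$ has a nonzero
polynomially bounded solution~\cite{CL}. If $E\notin\Ex$, its Wronskian with
the solution of Theorem~\ref{growth}(c) is constant for $n\ge1$ and tends to
zero. The two solutions are thus proportional there. By symmetry the same
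decay holds at $-\infty$, so $E$ is one of the countably many eigenvalues.
This proves the assertions on measures in (a). A bound $C_\psi(t)=O(t^{-D})$
with $0<D\le1$ would make the spectral measure of $\psi$ uniformly
$D/2$-H\"older continuous~\cite[Section~3]{La}, and such a measure vanishes
on sets of dimension zero.

For (b) it remains to show that the spectral projection of $\Ex$ vanishes for
almost every $s$. On the even and odd subspaces, $P_1+P_{-1}$ is the rank one
projection on $\psi_\pm=(\delta_1\pm\delta_{-1})/\sqrt2$. Spectral
averaging~\cite{SW} says that the spectral measures of $\psi_\pm$, integrated
over $s$, give Lebesgue measure. For almost every $s$ both therefore vanish
on $\Ex$.

Finally, these vectors are cyclic in their subspaces. This is clear for
$\psi_-$. For $\psi_+=H^{(s)}\delta_0/\sqrt2$ it holds because $\delta_0$ is
cyclic in the even subspace and $0$ is not an eigenvalue. Indeed, for an
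$l^2$ solution at $E=0$ the equations at the odd sites make $|u_{2m}|$
constant for $m\ge1$, hence zero. The equations at the even sites then do the
same for $|u_{2m+1}|$.
\end{proof}

Part (b) cannot hold for all $s$. The long gaps between primes put $[-2,2]$
in the spectrum of the odd part of $H$. By~\cite{RMS,Go}, for a dense
$G_\delta$ set of $s$ the odd part of $H^{(s)}$ has no eigenvalue there.

We turn to the moments, which reveal the delocalization that does occur. Part
(b) below assumes the Riemann hypothesis (RH). A proof of RH has recently
been announced (see~\cite{RH}); we have not checked it, and keep RH as an
explicit assumption, used nowhere else.

\begin{theorem}\label{dyn}
Let $\lambda\ne0$, $s\in\R$ and $q>0$.

{\rm(a)} For large $t$, $\ \bar d_q(t)\ge c\,t^{(q-3)/2}(\ln t)^{(q+1)/2}$.

{\rm(b)} Under RH, $\ \bar d_q(t)\ge t^{2q/3-1-o(1)}$. In particular
$\bar d_2(t)\ge t^{1/3-o(1)}$.
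\end{theorem}

Both bounds improve on the exponent $(q-5)/2$ of~\cite{DST}, from where we
take the resolvent method and the special role of $E=0$. Critical energies of
the same Jordan block type were studied for random models in~\cite{DKS,LWZ}.

Constants may now depend on $\lambda,s,q$. Conjugation by $(-1)^n$ and time
reversal allow us to assume $\lambda>0$. Let $z=E+i/t$ and
$\phi=(H^{(s)}-z)^{-1}\delta_0$. By Parseval's identity,
\begin{equation}\label{pars}
\bar d_q(t)=\frac1{\pi t}\int_\R\sum_n|n|^q|\phi_n|^2\,dE .
\end{equation}
Put $X_m=(-1)^m\phi_{2m}$, $Y_m=(-1)^{m+1}\phi_{2m+1}$ and
$w_m=\lambda V_{2m}$. Since $2$ is the only even prime, for $m\ge1$
\begin{equation}\label{chain}
Y_m=Y_{m-1}+(w_m-z)X_m,\qquad X_{m+1}=X_m+zY_m .
\end{equation}
The vector $\phi$ is even, so the equations at the sites $0$ and $1$ give
$1=2\phi_1+z\phi_2+z(\lambda+s-z)\phi_1$. Thus
\begin{equation}\label{init}
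|X_1|+|Y_0|\ge c\qquad(|z|\le1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dyn}{\rm(a)}]
Let $\eta\in(0,1)$ be a small constant and write $\Pi=N/L$. Take the largest
$N$ with $N\Pi\le\eta t$, and let $|E|\le1/t$, so that $|z|\le2\eta/(N\Pi)$.
The two shears in~\eqref{chain} increase the norm $\Pi|X|+|Y|$ by factors of
at most $1+|w_m-z|/\Pi$ and $1+\Pi|z|$. For $m\le4N$ this norm therefore
stays below $CR$, where $R=\Pi|X_1|+|Y_0|\ge c$ and $C$ is independent of
$\eta$. Summing~\eqref{chain} gives $X_m=X_1+O(\eta R/\Pi)$, and then
\[
Y_m=Y_0+X_1\sum_{j=1}^mw_j+O(\eta R).
\]
Let $N\le m<2N$. By the prime number theorem,
$\sum_{j=m+1}^{m+2N}w_j\ge c\Pi$ and $\sum_{j=1}^mw_j\le C\Pi$. Solving for
$X_1$ and $Y_0$ we obtain $R\le C(|Y_m|+|Y_{m+2N}|)+C\eta R$. For small
$\eta$ it follows that $|Y_m|+|Y_{m+2N}|\ge c$. Now~\eqref{pars} gives
$\bar d_q(t)\ge ct^{-2}N^{q+1}$, and $N$ is of order $(t\ln t)^{1/2}$.
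\end{proof}

For part (b) we regard~\eqref{chain} as a chain of oscillators whose masses
$w_m$ fluctuate around $\mu_m=2\lambda/\ln(2m+1)$. Fix $0<\eps<1$, let
$K=t^{-1/3}$, and let $N$ be a power of two comparable to $K^{-2+\eps}$.
Define
\[
\tau_m=\sum_{j=1}^m\sqrt{\mu_j},\qquad
c_m=\frac{w_m-\mu_m}{\sqrt{\mu_m}},\qquad
Z_\kappa(x,h)=\sum_{x<m\le x+h}c_me^{2i\kappa\tau_m},
\]
where $c_m$ is set equal to zero for $m\notin[1,N]$.

\begin{lemma}\label{rh}
Under RH, for integers $1\le h\le N$,
\[
\frac1K\int_K^{2K}\sum_{x\in\Z}\big(|Z_0(x,h)|^2+|Z_\kappa(x,h)|^2\big)\,d\kappa
\le ChNL^7 .
\]
\end{lemma}

\begin{proof}
Let $\vartheta(y)=\sum_{p\le y}\ln p$. RH implies
$\vartheta(y)=y+O(\sqrt y\ln^2y)$. It also implies Selberg's variance bound,
in the form given by Saffari and Vaughan~\cite{SV}:
\[
\int_X^{2X}\big(\vartheta(y+h)-\vartheta(y)-h\big)^2dy\le ChX\ln^2(2X),
\qquad1\le h\le X .
\]
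Put $b_m=V_{2m}\ln(2m+1)-2$ for $m\ge1$ and $b_m=0$ otherwise, and let
$S(x,h)=\sum_{x<m\le x+h}b_m$. The first estimate for $x\le h$ and the second
for $x>h$ give
\[
\sum_{x\le2N}S(x,h)^2\le ChNL^4 .
\]
Let $S^*(x,h)=\max_{h'\le h}|S(x,h')|$. Expanding $h'$ in base two shows that
\[
S^*(x,h)^2\le CL\sum_{2^j\le h}\ \sum_{0\le i<h2^{-j}}S(x+i2^j,2^j)^2 ,
\]
so that $\sum_{x\le N}S^*(x,h)^2\le ChNL^6$. On $[1,N]$ we have
$c_m=\frac12\sqrt{\mu_m}\,b_m$, with $\mu_m$ decreasing. Summation by parts
gives
\begin{equation}\label{parts}
|Z_\kappa(x,h)|\le C(1+|\kappa|h)\,S^*(x,h),
\end{equation}
while $Z_\kappa(x,h)=0$ for $x\ge N$. This settles the term $Z_0$, and also
the term $Z_\kappa$ when $h\le h_0=\lceil1/K\rceil$.

For $h>h_0$, cut $(x,x+h]$ into $\lceil h/h_0\rceil$ consecutive pieces of
length $h_0$, the last possibly shorter. The average over $[K,2K]$ is at most
$C$ times the integral against
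$W(\kappa)=K^{-1}\big(\sin(\kappa/K)/(\kappa/K)\big)^4$, whose Fourier
transform vanishes outside $[-4/K,4/K]$. On $[1,N]$ we have
$|\tau_m-\tau_{m'}|\ge c|m-m'|/\sqrt L$. Hence the sum over any one piece is
orthogonal in $L^2(W\,d\kappa)$ to all but $CL$ of the others.
By~\eqref{parts} and $\int(1+|\kappa|h_0)^2W\,d\kappa\le C$,
\[
\sum_x\int|Z_\kappa(x,h)|^2W\,d\kappa
\le CL\,\frac h{h_0}\sum_{x\le N}S^*(x,h_0)^2\le ChNL^7.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyn}{\rm(b)}]
Take $E=-\kappa^2$ with $K\le\kappa\le2K$, so that
$z/\kappa=-\kappa+O(K^2)$. With $\mu_0=\mu_1$, put
\[
\xi_m=\begin{pmatrix}\mu_m^{1/4}X_{m+1}\\ \mu_m^{-1/4}\kappa Y_m\end{pmatrix},
\qquad\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\qquad D=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
For $1\le m\le N$, \eqref{chain} becomes
\[
\xi_m=\big(\one+\kappa\sqrt{\mu_m}\,\Omega+\kappa c_mD+O(\beta_m)\big)\xi_{m-1},
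\qquad\beta_m=K^2L+\frac1{m\ln(2m)} ,
\]
where the second term of $\beta_m$ accounts for the variation of $\mu_m$. The
rotation is removed by setting $\chi_m=e^{-\kappa\tau_m\Omega}\xi_m$:
\begin{equation}\label{inter}
\chi_m=\big(\one+\kappa c_mD_m+O(\beta_m)\big)\chi_{m-1},\qquad
D_m=e^{-\kappa\tau_m\Omega}De^{\kappa\tau_m\Omega}.
\end{equation}
The exact matrices in~\eqref{inter} have determinant one.

For an interval $J$ of integers let $Q_J=\sum_{m\in J}\kappa c_mD_m$, and let
$U_J$ be the ordered product of the $\one+\kappa c_mD_m$ over $m\in J$. For
each shift $a\in\{0,\dots,N-1\}$ consider the dyadic grid of intervals
$(a+i2^j,a+(i+1)2^j]$, with $i\in\Z$ and $1\le2^j\le N$. Let $\eta$ be the
sum of $\|Q_J\|^2$ over this grid. The entries of $D_m$ are fixed linear
combinations of $1$ and $e^{\pm2i\kappa\tau_m}$. By Lemma~\ref{rh}, the mean
of $\eta$ over $a$ and $\kappa$ is therefore at most
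$CK^2NL^8\le CK^\eps L^8$. So, for large $t$, at least half of the
$\kappa\in[K,2K]$ admit a shift with $\eta\le K^{\eps/2}$. Fix such a
$\kappa$ and such a shift.

Let $\varrho_j$ be the sum of $\|U_J-\one-Q_J\|$ over the grid intervals of
length $2^j$. If $J$ has halves $J'$ and $J''$, then
\[
U_J-\one=(U_{J'}-\one)+(U_{J''}-\one)+(U_{J''}-\one)(U_{J'}-\one).
\]
Hence $\varrho_0=0$ and $\varrho_{j+1}\le\varrho_j+\eta+\varrho_j^2$. Since
$L^2\eta\to0$, induction gives $\varrho_j\le2j\eta$, and so
$U_J=\one+O(\sqrt\eta)$ on the grid. Every interval $J\subset[1,N]$ is a
disjoint union of $O(L)$ grid intervals. Thus $U_J=\one+o(1)$ uniformly in
$J$.

The errors in~\eqref{inter} satisfy $\sum_{m\le N}\beta_m\le C\ln L$ and
$\sum_{N/2<m\le N}\beta_m=o(1)$. By Duhamel's formula and Gronwall's
inequality, the exact product over $[1,N]$ has norm at most $L^C$. So does
its inverse, as the determinant is one. With~\eqref{init} this gives
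$\|\chi_N\|\ge KL^{-C}$. In the same way, $\chi_m=\chi_N+o(\|\chi_N\|)$
uniformly for $N/2<m\le N$. Writing $\chi_N=(\chi',\chi'')$, we have in that
range
\[
\mu_m^{-1/4}\kappa Y_m=\chi'\sin\kappa\tau_m+\chi''\cos\kappa\tau_m
+o(\|\chi_N\|).
\]
The increments of $\kappa\tau_m$ are monotone and lie between $cK/\sqrt L$
and $CK$. Summation by parts gives
$\sum_{N/2<m\le N}e^{2i\kappa\tau_m}=O(\sqrt L/K)=o(N)$. The mean square of
the last display over $N/2<m\le N$ is therefore
$(\frac12+o(1))\|\chi_N\|^2$, and
\[
\sum_{N/2<m\le N}|Y_m|^2\ge NL^{-C}.
\]
This holds on a set of energies $E=-\kappa^2$ of measure at least $K^2$.
By~\eqref{pars},
\[
\bar d_q(t)\ge t^{-1}K^2N^{q+1}L^{-C}=t^{[(2-\eps)(q+1)-5]/3-o(1)} .
\]
Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

These results suggest a reading of the computations in~\cite{OP}. The inverse
localization length on $N$ sites should be close to $\Gamma(E)/\ln N$. For
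$\lambda=0.5$ and $N=10^4$ this is only about $3\times10^{-3}$ in the central
part of the band, which is easily taken for zero. The width $\lambda^{-1}$
also has a simple source. Let $\lambda\ge1$, $0<\delta<1$ and
$|E|\le\delta^2/\lambda$. In the norm $(\lambda/\delta)|X|+|Y|$, each step
of~\eqref{chain} with $z=E$ expands by at most $e^{3\delta}$. Therefore
\[
F_n\le\tfrac32\,\delta n+O\big(\ln(2\lambda/\delta)\big),
\]
with an absolute implied constant. A fixed numerical threshold for a
vanishing Lyapunov exponent is thus met on a window around $E=0$ of width at
least of order $\lambda^{-1}$, although Theorems~\ref{growth} and~\ref{spec}
apply inside that window as well.

In summary, the prime Schr\"odinger operator has zero-dimensional spectral
measures at every nonzero intensity, so there is no mobility edge bordering a
region with $D_2>0$. Its spectrum becomes pure point after almost any change
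of the coupling at the prime $2$. Whether a zero-dimensional continuous
component is present at the particular value $s=0$ is not decided here. In
either case the energies close to $E=0$ carry transport: the third moment is
always unbounded, and under RH so is the second.

\end{document}
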